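\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,latexsym}
\usepackage{mathptmx}
\usepackage[margin=2.8cm]{geometry}
\makeatletter
\renewcommand\subsection{\@startsection{subsection}{2}{\z@}%
  {-3.25ex\@plus -1ex \@minus -.2ex}{-0.01mm}{\normalfont\large\bfseries}}
\makeatother

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}{\noindent{\em Proof ---}\ }{\hfill$\Box$\medskip}

\def\N{\mathbb N}
\def\Z{\mathbb Z}
\def\Q{\mathbb Q}
\def\C{\mathbb C}
\def\PP{\mathbb P}
\def\g{\mathfrak g}
\def\hg{\widehat{\mathfrak g}}
\def\A{\mathcal A}
\def\CC{\mathcal C}
\def\M{\mathcal M}
\def\hI{\widehat I}
\def\hy{\widehat y}
\def\bt{\mathbf t}
\def\bs{\mathbf s}
\def\bz{\mathbf z}
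\def\bd{\mathbf d}
\def\Hom{\mathrm{Hom}}
\def\le{\leqslant}
\def\ge{\geqslant}

\title{\bf Truncated $q$-characters and cluster monomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\CC_1$ be the Hernandez--Leclerc category of modules over a quantum affine
algebra of type $A$, $D$ or $E$. We give a short proof, uniform in the type, that
$\CC_1$ is a monoidal categorification of a cluster algebra.
It uses neither quiver varieties nor $R$-matrices.
\end{abstract}

\setcounter{tocdepth}{1}
{\footnotesize\tableofcontents}

\section{Introduction}

\subsection{}
Fix a simply-laced simple Lie algebra $\g$ and a nonzero complex number $q$ which
is not a root of unity. In \cite{HL1}, Hernandez and Leclerc defined a chain of
monoidal categories $\CC_\ell$ of finite-dimensional $U_q(\hg)$-modules. To
$\CC_1$ they attached a cluster algebra $\A$ of the same Dynkin type as $\g$. They
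conjectured that the simple objects of $\CC_1$ correspond to the cluster monomials
of $\A$ and the prime ones to the cluster variables, with explicit highest weights
\cite[Conj.~4.6]{HL1}. Their main theorem is that this holds in types $A_n$
and $D_4$. The proof computes the truncated $q$-characters of the prime objects,
reduces the simplicity of a tensor product to the case of two factors, and then
examines the pairs of compatible roots case by case.

Nakajima \cite{N2} settled all types by means of perverse sheaves on graded quiver
varieties (see also \cite{KQ}). That cluster monomials are classes of simple
objects was later shown for every $\ell$ by Qin \cite{Q}, using triangular bases,
and by Kashiwara, Kim, Oh and Park \cite{KKOP}, using the $R$-matrix methods of
\cite{KKKO1,KKKO2}. Variants of $\CC_1$ in types $A$ and $D$ are treated in
\cite{HL2,BC}, and Sakamoto \cite{S} has recently proved that in acyclic type all
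real simple objects come from cluster monomials. Several of these works go far
beyond $\CC_1$, but each of them rests either on an extensive theory or on
calculations particular to one type.

\subsection{}
We prove the conjecture for $\CC_1$ in all types (Theorem~\ref{main}) from basic
properties of $q$-characters. The only modules whose $q$-characters we need to
know anything specific about are Kirillov--Reshetikhin modules of length at
most~$3$. There are three ideas.

First, a cluster monomial cannot be split into two nonzero elements of $\A$ having
nonnegative Laurent expansions in one given cluster. Truncated $q$-characters are
such expansions. Hence a module whose class is a cluster monomial is automatically
simple, and there are no tensor products to examine. It is enough to show that
each cluster variable is the class of \emph{some} module.

Second, $\CC_1$ is defined by confining the spectral parameters to the interval
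$[0,3]$, and this interval can be moved. Deleting from a $q$-character all
monomials not supported in $[a+1,a+4]$ gives a ring homomorphism from the
Grothendieck ring for $[a,a+3]$ to the one for $[a+1,a+4]$, with frozen variables
inverted. Up to frozen factors, it takes classes of modules to classes of modules.
Iterating it on the fundamental modules produces all the cluster variables.

Third, the frozen factors do no harm, because tensoring with a frozen module
preserves simplicity. This follows in a few lines from duality.

\subsection{}
Section~\ref{s-cluster} contains the criterion of simplicity. In
Section~\ref{s-rep} we list the facts that we borrow from representation theory,
and in Section~\ref{s-statement} we state the theorem. Section~\ref{s-trunc} deals
with truncation and frozen modules, and Section~\ref{s-shift} with moving the
interval. The proof is completed in Section~\ref{s-proof}. In
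Section~\ref{s-appl} we recover the tensor product theorem of \cite{HL1}.
No result of \cite{HL1} is used.

\subsection{}
Several ingredients come from earlier work. Truncated $q$-characters, and their
reading as cluster expansions, are due to \cite{HL1}; they rely on the right
negative monomials of \cite{FM}. Lemma~\ref{support} is a slight extension of a
theorem of Cao \cite[\S2]{Cao}, who treats the case where both elements are cluster
monomials, and the principle of the proof is the same. Lemma~\ref{divisor} is
essentially \cite[Th.~1.3]{GLS}. The statement of Proposition~\ref{frozen} is
known \cite{N2}, and the use of duals to control tensor products is standard
(see \cite{KKKO1}).

The relations (\ref{up}) below form the level $2$ restricted $T$-system of
\cite{KNS}, with nontrivial boundary values; related quotients of Grothendieck
rings appear in \cite{IIKNS}. The maps of Section~\ref{s-shift} are
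quasi-homomorphisms in the sense of Fraser \cite{Fr}. They play a part similar to
that of the twist automorphism, which permutes the dual canonical basis
\cite{KO}. Other truncations of characters, the freezing operators, are studied in
\cite{FQ}. What appears to be new is the elementary positivity argument of
Proposition~\ref{shift}, and the observation that, together with
Proposition~\ref{criterion}, it yields the whole theorem.

\section{Cluster algebras and a criterion of simplicity}\label{s-cluster}

\subsection{}
Let $\A$ be the cluster algebra of a quiver with frozen vertices. The frozen
variables are not inverted, and we count them as members of every cluster. In a
seed with cluster $\bt=(t_1,\ldots,t_N)$, let $b_{ik}$ be the number of arrows
$k\to i$ minus the number of arrows $i\to k$. The exchange relation at a
non-frozen vertex $k$ is
\[
t_kt_k^*=m_++m_-,\qquad m_\pm=\prod_i t_i^{\max(\pm b_{ik},0)}.
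\]
We assume that no column $k$ of the initial matrix $(b_{ik})$ is zero. Mutations
are involutions and preserve zero columns, so this remains true in every seed.
Thus we always have $m_+\ne m_-$.

By the Laurent phenomenon \cite[Th.~3.1]{FZ1}, \cite[Prop.~11.2]{FZ2}, an element
of $\A$ is a Laurent polynomial with integer coefficients in any given cluster,
and the frozen variables occur in it with nonnegative exponents. In this section,
``monomial'' without ``Laurent'' means that all exponents are nonnegative.

\begin{lemma}\label{divisor}
Let $P,P'\in\A$. If $PP'$ is a monomial in a cluster $\bt$, then so are $P$ and
$P'$, up to sign.
\end{lemma}

\begin{proof}
Being a unit of $\Z[\bt^{\pm1}]$, the element $P$ is up to sign a Laurent monomial
in $\bt$. Its frozen exponents are nonnegative. If a non-frozen variable
$t_k=(m_++m_-)/t_k^*$ had a negative exponent, then $m_++m_-$ would be a unit in
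the Laurent polynomial ring of the mutated cluster, which is absurd.
\end{proof}

\begin{lemma}\label{support}
Let $\bz$ be a cluster, $x$ a cluster monomial, and $P\in\A$. Suppose that every
Laurent monomial in the $\bz$-expansion of $P$ also occurs in the $\bz$-expansion
of $x$. Then $P\in\Z x$.
\end{lemma}

\begin{proof}
We may assume $P\ne0$. Let $\bt$ be a cluster in which $x$ is a monomial. Choose
$\lambda\in\mathbb R^N$ with $\Q$-linearly independent entries, and let $\nu$ be
the valuation of the ambient field defined by
\[
\nu\Big(\sum_e c_e\bt^e\Big)=\min\{\lambda\cdot e\mid c_e\ne0\}.
\]
Call a cluster $\bs$ \emph{generic} if the numbers $\nu(s_i)$ are $\Q$-linearly
independent. Distinct Laurent monomials in such a cluster have distinct
valuations. So the valuation of a Laurent polynomial in $\bs$ is the least
valuation of its terms. In particular $\nu(s_k^*)=-\nu(s_k)+\nu(m_\pm)$ for one of
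the two signs. As $m_\pm$ does not involve $s_k$, the mutated cluster is again
generic. Since $\bt$ is generic, all clusters are.

Computing $\nu$ in the cluster $\bz$, we get $\nu(P)\ge\nu(x)$. Now $P/x$ is a
Laurent polynomial in $\bt$, so each of its exponents $e$ satisfies
$\lambda\cdot e\ge0$. The same reasoning applies to $-\lambda$. Hence
$\lambda\cdot e=0$, that is, $e=0$.
\end{proof}

\subsection{}
Let $\M$ be an abelian monoidal category, with exact tensor product and objects of
finite length, whose Grothendieck ring is $\A$.

\begin{proposition}\label{criterion}
Suppose that there is a cluster $\bz$ in which the class of every object of $\M$
has a Laurent expansion with nonnegative coefficients. Then every object whose
class is a cluster monomial is simple.
\end{proposition}

\begin{proof}
Let $[V]$ be a cluster monomial and $S$ a composition factor of $V$. Both $[S]$
and $[V]-[S]$ have nonnegative expansions in $\bz$, so $[S]\in\Z[V]$ by
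Lemma~\ref{support}. The classes of simple objects form a basis, whence $[V]=[S]$.
\end{proof}

\section{Finite-dimensional representations of $U_q(\hg)$}\label{s-rep}

\subsection{}
Let $I$ be the vertex set of the Dynkin diagram, and write $i\sim j$ when $i$ and
$j$ are adjacent. Choose $\xi_i\in\{0,1\}$ for $i\in I$ so that $\xi_i\ne\xi_j$
whenever $i\sim j$, and put
\[
\hI=\{(i,r)\in I\times\Z\mid r\equiv\xi_i \bmod 2\}.
\]
The simple finite-dimensional $U_q(\hg)$-modules of type 1 are the modules $L(m)$,
where $m$ runs over the \emph{dominant} monomials (those with nonnegative
exponents) in variables $Y_{i,c}$ $(i\in I,\ c\in\C^*)$. Moreover $L(mm')$ is a
composition factor of $L(m)\otimes L(m')$ \cite[Ch.~12]{CP1}. The $q$-character
$\chi_q$ is an injective homomorphism from the Grothendieck ring to
$\Z[Y_{i,c}^{\pm1}]$. The $q$-character of a module has nonnegative coefficients,
and $\chi_q(L(m))$ contains $m$ \cite{FR}.

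From now on $Y_{i,r}$ stands for $Y_{i,q^r}$ with $(i,r)\in\hI$, and we call $r$
the \emph{index} of this variable. Monomials in these variables may have negative
exponents. Set
\[
A_{i,r+1}=Y_{i,r}Y_{i,r+2}\prod_{j\sim i}Y_{j,r+1}^{-1},\qquad (i,r)\in\hI,
\]
and write $m'\preceq m$ if $m'/m$ is a product of elements $A_{j,s+1}^{-1}$. The
following remark will be used several times.
\begin{itemize}
\item[$(*)$] Consider a nonempty product of elements $A_{j,s+1}^{-1}$, and let
$s_-$ and $s_+$ be the least and greatest values of $s$ occurring. The least and
greatest indices in the product are $s_-$ and $s_++2$, and the variables with
these indices have negative exponents.
\end{itemize}

\subsection{}
For $(i,r)\in\hI$ and $k\in\N$, the Kirillov--Reshetikhin module of length $k$ is
\[
W^{(i)}_{k,r}=L(w^{(i)}_{k,r}),\qquad
w^{(i)}_{k,r}=Y_{i,r}Y_{i,r+2}\cdots Y_{i,r+2k-2}.
\]
The fundamental modules are the $V_{i,r}=W^{(i)}_{1,r}$. We shall quote four
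classical facts.

\begin{itemize}
\item[(F1)] One has $\chi_q(V_{i,r})=Y_{i,r}(1+A_{i,r+1}^{-1}P)$, where $P$ is a
polynomial in the $A_{j,s+1}^{-1}$ with $(j,s)\in\hI$ and $s>r$. This comes from
the Frenkel--Mukhin algorithm \cite[\S5, \S6.1]{FM}.

\item[(F2)] Every monomial of $\chi_q(W^{(i)}_{k,r})$ other than $w^{(i)}_{k,r}$
is $\preceq w^{(i)}_{k,r}A_{i,r+2k-1}^{-1}$ \cite{N1}, \cite[Lem.~4.4]{H1}. By
$(*)$, it therefore contains a variable of index at least $r+2k$.

\item[(F3)] The $T$-system holds \cite{N1}, \cite[Th.~3.4]{H1}. We need it only
for $k=1,2$:
\[
[W^{(i)}_{k,r}][W^{(i)}_{k,r+2}]=[W^{(i)}_{k+1,r}][W^{(i)}_{k-1,r+2}]
+\prod_{j\sim i}[W^{(j)}_{k,r+1}].
\]

\item[(F4)] Let $h$ be the Coxeter number, and $i\mapsto i^\vee$ the involution of
$I$ induced by the longest element of the Weyl group. One of the two duals (left
or right) of $L(m)$, which we denote by $L(m)^*$, is the simple module obtained by
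substituting $Y_{i,r}\mapsto Y_{i^\vee,r-h}$ in $m$ \cite[Prop.~5.1]{CP2}. There
is an involution $\sigma$ of $U_q(\hg)$ such that twisting by $\sigma$ acts on
$q$-characters by $Y_{i,r}\mapsto Y_{i,-r}^{-1}$, and on highest monomials of
simple modules by $Y_{i,r}\mapsto Y_{i^\vee,-r-h}$
\cite[Cor.~4.11 and the lemma before it]{H2}.
\end{itemize}
Comparing highest monomials in (F4), we see that $(W^{(i)}_{2,r})^*$ is the twist
of $W^{(i)}_{2,r}$ by $\sigma$, with its spectral parameter multiplied by
$q^{2r+2}$. Hence
\begin{equation}\label{dual}
\chi_q\big((W^{(i)}_{2,r})^*\big)\ \text{ is obtained from }\
\chi_q(W^{(i)}_{2,r})\ \text{ by }\ Y_{j,s}\mapsto Y_{j,2r+2-s}^{-1}.
\end{equation}

\section{The category $\CC_1$: statement of the theorem}\label{s-statement}

\subsection{}
We say that a monomial is \emph{supported in} $[a,b]$ if all its indices lie in
this interval. Let $\CC_{[a,b]}$ be the category of finite-dimensional modules
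whose composition factors are of the form $L(m)$ with $m$ supported in $[a,b]$,
and let $R_{[a,b]}$ be its Grothendieck group. The category of \cite{HL1} is
$\CC_1=\CC_{[0,3]}$, and we write $R_1=R_{[0,3]}$.

For each $i$, two variables $Y_{i,r}$ have index in $[0,3]$, namely
$Y_{i,2-\xi_i}$ and $Y_{i,3\xi_i}$. Let $w_i=w^{(i)}_{2,\xi_i}$ be their product,
and put $F_i=L(w_i)$. For $\gamma=\sum_i c_i\alpha_i$ in the root lattice $Q$, put
\[
Y^\gamma=\prod_{c_i>0}Y_{i,3\xi_i}^{c_i}\prod_{c_i<0}Y_{i,2-\xi_i}^{-c_i},
\qquad S(\gamma)=L(Y^\gamma).
\]
Each dominant monomial supported in $[0,3]$ is uniquely of the form
$Y^\gamma w^k$, where $\gamma\in Q$, $k\in\N^I$ and $w^k=\prod_iw_i^{k_i}$.

\subsection{}\label{defA}
Orient the Dynkin diagram so that the vertices with $\xi_i=0$ are sources. For
each $i$ add a frozen vertex $i'$, with an arrow $i'\to i$ if $\xi_i=0$ and
$i\to i'$ if $\xi_i=1$. From now on $\A$ is the cluster algebra of this quiver.
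Its initial cluster consists of variables $x_i$ and frozen variables $f_i$, and
the initial exchange relations are
\begin{equation}\label{exchange}
x_ix_i^*=f_i+\prod_{j\sim i}x_j .
\end{equation}
The \emph{denominator vector} of a nonzero $P\in\A$ is
$\bd(P)=\sum_id_i\alpha_i$, where $-d_i$ is the least exponent of $x_i$ in the
expansion of $P$ in the initial cluster. It is additive on products.

By \cite[Th.~1.9, Th.~1.13]{FZ2}, $\bd$ is a bijection from the non-frozen cluster
variables onto the set $\Phi_{\ge-1}$ of positive roots and negative simple roots,
and a set of cluster variables lies in a cluster as soon as any two of them do.
Together with \cite[Th.~3.11]{FZ3}, these results show that for every
$\gamma\in Q$ there is exactly one cluster monomial $x[\gamma]$ without frozen
factor such that $\bd(x[\gamma])=\gamma$. The cluster monomials are thus the
products $x[\gamma]f^k$. We have $x[-\alpha_i]=x_i$ and $x[\alpha_i]=x_i^*$.

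\subsection{}
A simple object $S$ is \emph{real} if $S\otimes S$ is simple. It is \emph{prime}
if it is nontrivial and is not a tensor product of two nontrivial objects. The
following theorem is \cite[Conj.~4.6]{HL1}.

\begin{theorem}\label{main}
Let $\g$ be of type $A$, $D$ or $E$. There is a ring isomorphism
$\iota:\A\to R_1$ such that
\begin{equation}\label{formula}
\iota\big(x[\gamma]f^k\big)=[L(Y^\gamma w^k)],\qquad(\gamma\in Q,\ k\in\N^I).
\end{equation}
In particular:
\begin{itemize}
\item[\rm(i)] $\iota(x[\beta])=[S(\beta)]$ for $\beta\in\Phi_{\ge-1}$, and
$\iota(f_i)=[F_i]$ for $i\in I$.
\item[\rm(ii)] Under $\iota$, the cluster monomials are exactly the classes of the
simple objects of $\CC_1$, all of which are real. The cluster variables, frozen
ones included, are exactly the classes of the prime simple objects.
\end{itemize}
\end{theorem}

\section{Truncated $q$-characters}\label{s-trunc}

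\subsection{}
Let $\chi_{[a,b]}(V)$ be the sum of the terms of $\chi_q(V)$ which are supported
in $[a,b]$. For a dominant monomial $m$, let $M(m)$ be the tensor product, in any
order, of the fundamental modules corresponding to the factors of $m$.

\begin{proposition}\label{trunc}
\begin{itemize}
\item[\rm(i)] If $V$ is in $\CC_{[a,b]}$, no variable of index less than $a$
occurs in $\chi_q(V)$.
\item[\rm(ii)] $\CC_{[a,b]}$ is stable under tensor products, and $R_{[a,b]}$ is
the polynomial ring in the $[V_{i,r}]$ with $a\le r\le b$. For $m$ dominant and
supported in $[a,b]$,
\begin{equation}\label{triang}
[L(m)]\in[M(m)]+\sum_{m'\prec m}\Z\,[M(m')],
\end{equation}
where $m'$ is also dominant and supported in $[a,b]$.
\item[\rm(iii)] The maps $\chi_{[a,b]}$ and $\chi_{[a+1,b]}$ are ring
homomorphisms on $R_{[a,b]}$, and the first one is injective.
\item[\rm(iv)] If $W^{(i)}_{k,r}$ is in $\CC_{[a,b]}$ and $r+2k>b$, then
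$\chi_{[a,b]}(W^{(i)}_{k,r})=w^{(i)}_{k,r}$.
\end{itemize}
\end{proposition}

\begin{proof}
Call a monomial \emph{admissible} if it satisfies two conditions:
\begin{itemize}
\item it has no index less than $a$, and no negative exponent at the index $a$;
\item if its greatest index exceeds $b$, then the variables with that index have
negative exponents.
\end{itemize}
A product of two admissible monomials is admissible. It is supported in $[a,b]$,
or in $[a+1,b]$, if and only if both factors are. By (F1) and $(*)$, the monomials
of $\chi_q(V_{i,r})$ are admissible when $a\le r\le b$. Since $L(m)$ is a
composition factor of $M(m)$, the same holds for every object of $\CC_{[a,b]}$.
This proves (i) and the multiplicativity of the two truncations. A dominant
admissible monomial is supported in $[a,b]$, so $\CC_{[a,b]}$ is stable under
tensor products.

By (F1), $\chi_q(M(m))$ is the sum of $m$ and of monomials $\prec m$. Hence the
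same is true of $\chi_q(L(m))$, which gives the injectivity. Moreover
$[M(m)]-[L(m)]$ is a sum of classes $[L(m')]$ with $m'\prec m$. There are finitely
many dominant $m'\prec m$ supported in $[a,b]$, because their weights are dominant
and lower than that of $m$. So we can invert these relations, which gives
(\ref{triang}) and shows that the $[M(m)]$ form a basis. Finally (iv) is immediate
from (F2).
\end{proof}

\subsection{}
For Laurent polynomials, we write $P\le P'$ when $P'-P$ has nonnegative
coefficients.

\begin{proposition}\label{frozen}
For every simple object $L(m)$ of $\CC_1$ we have $[L(m)][F_i]=[L(mw_i)]$.
\end{proposition}

\begin{proof}
Put $S=L(m)$. We must show that $S\otimes F_i$ is simple. Let $T$ be a simple
quotient of it. We have
\[
\Hom(S\otimes F_i,\,T)\cong\Hom(S,\,T\otimes F_i^*).
\]
(For the opposite convention on the coproduct, reverse all tensor products in this
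proof; this does not change their classes.) Thus $S$ embeds in $T\otimes F_i^*$,
and
\[
\chi_q(S)\le\chi_q(T)\,\chi_q(F_i^*).
\]
By (F2) and (\ref{dual}), $\chi_q(F_i^*)$ is the sum of $w_i^{-1}$ and of
monomials containing a variable of index at most $\xi_i-2<0$. No negative index
occurs in $\chi_q(S)$ or in $\chi_q(T)$. Therefore
$\chi_q(S)\le w_i^{-1}\chi_q(T)$, and by Proposition~\ref{trunc},
\[
\chi_{[0,3]}(S\otimes F_i)=w_i\,\chi_{[0,3]}(S)\le\chi_{[0,3]}(T).
\]
This leaves no room for a second composition factor.
\end{proof}

\section{Moving the interval}\label{s-shift}

\subsection{}
Let $a\in\Z$. The \emph{frozen classes} of $R_{[a,a+3]}$ are the $[W^{(i)}_{2,r}]$
with $r\in\{a,a+1\}$; there is one for each $i\in I$. Let $K_a$ be the ring
obtained from $R_{[a,a+3]}$ by inverting them, and $\PP_a$ the multiplicative group
which they generate. Put
\[
K_a^+=\{\,p\,[V]\mid p\in\PP_a,\ V\in\CC_{[a,a+3]}\,\}.
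\]
By Proposition~\ref{trunc}, $\chi_{[a,a+3]}$ is injective and sends frozen classes
to monomials. So it identifies $K_a$ with a ring of Laurent polynomials. The next
proposition is the heart of the proof.

\begin{proposition}\label{shift}
There is a ring homomorphism $\psi_a:K_a\to K_{a+1}$ such that
\begin{itemize}
\item[\rm(i)] $\psi_a[V]=[V]$ for $V$ in $\CC_{[a+1,a+3]}$;
\item[\rm(ii)]
$\psi_a[W^{(i)}_{2,a}]=[W^{(i)}_{2,a+2}]^{-1}\prod_{j\sim i}[W^{(j)}_{2,a+1}]$
for $(i,a)\in\hI$;
\item[\rm(iii)] $\psi_a(\PP_a)\subset\PP_{a+1}$ and
$\psi_a(K_a^+)\subset K_{a+1}^+$.
\end{itemize}
\end{proposition}

\begin{proof}
We work in the larger category $\CC_{[a,a+4]}$, and abbreviate
$\chi=\chi_{[a,a+4]}$ and $\varphi=\chi_{[a+1,a+4]}$. Both are ring homomorphisms
on $R_{[a,a+4]}$. On the subring $R_{[a+1,a+4]}$, the map $\varphi$ is our
identification, so it satisfies~(i). Let $J=\{i\in I\mid(i,a)\in\hI\}$. For
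$i\in J$, Proposition~\ref{trunc}~(iv) gives
$\chi(W^{(i)}_{3,a})=Y_{i,a}Y_{i,a+2}Y_{i,a+4}$, whence
\begin{equation}\label{kill}
\varphi(W^{(i)}_{3,a})=0 .
\end{equation}
Applying $\varphi$ to (F3) with $k=2$ and $r=a$, we find that $\varphi$
satisfies~(ii). By (i) and (ii), $\varphi$ maps the frozen classes of
$R_{[a,a+3]}$ into $\PP_{a+1}$. It remains to show that $\varphi(V)\in K_{a+1}^+$
for every object $V$ of $\CC_{[a,a+3]}$. Indeed $\varphi$ will then extend to a
homomorphism $\psi_a$ with the required properties.

Let $G=\bigotimes_{i\in J}W^{(i)}_{2,a+2}$. Then $[G]\in\PP_{a+1}$, and $\chi(G)$
is the single monomial $\prod_{i\in J}Y_{i,a+2}Y_{i,a+4}$. Choose $N$ so large
that all the variables $Y_{i,a+2}$, $Y_{i,a+4}$ $(i\in J)$ have positive exponents
in every monomial of
\[
\chi(V\otimes G^{\otimes N})=\chi(V)\,\chi(G)^N.
\]
Let $L(m)$ be a composition factor of $V\otimes G^{\otimes N}$, so that $m$ is one
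of these monomials. If $m$ contains some $Y_{i,a}$, then $m=w^{(i)}_{3,a}m'$ with
$m'$ dominant. In that case $L(m)$ is a composition factor of
$W^{(i)}_{3,a}\otimes L(m')$, and (\ref{kill}) gives
\[
0\le\varphi(L(m))\le\varphi(W^{(i)}_{3,a})\,\varphi(L(m'))=0 .
\]
All the other composition factors belong to $\CC_{[a+1,a+4]}$. If $V'$ is their
direct sum, taken with multiplicities, we obtain $\varphi(V)\,[G]^N=[V']$.
\end{proof}

\begin{example}
{\rm
Let $\g$ be of type $A_2$, with $\xi_1=0$ and $\xi_2=1$. Take $a=-1$ and
$V=V_{2,-1}$, so that $G=F_2$. From
$\chi_q(V)=Y_{2,-1}+Y_{1,0}Y_{2,1}^{-1}+Y_{1,2}^{-1}$ we get
\[
\chi_{[-1,3]}(V\otimes F_2)=Y_{2,-1}Y_{2,1}Y_{2,3}
+\big(Y_{1,0}Y_{2,3}+Y_{1,2}^{-1}Y_{2,1}Y_{2,3}\big).
\]
The first term accounts for $W^{(2)}_{3,-1}$, which is killed by $\varphi$. The
bracket has only one dominant monomial, so it is the truncated $q$-character of
$L(Y_{1,0}Y_{2,3})$. Hence $\psi_{-1}[V_{2,-1}]=[S(\alpha_1+\alpha_2)]/[F_2]$.
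}
\end{example}

\subsection{}
For $a\le0$, let $\Psi_a=\psi_{-1}\circ\cdots\circ\psi_a:K_a\to K_0$, where
$\Psi_0$ is the identity. For $(i,r)\in\hI$ define
\[
u_{i,r}=\Psi_a[V_{i,r}]\quad(r\le3),\qquad\qquad
p_{i,r}=\Psi_a[W^{(i)}_{2,r}]\quad(r\le1),
\]
where $a\le0$ is any integer such that the module belongs to $\CC_{[a,a+3]}$. By
Proposition~\ref{shift}~(i), the choice of $a$ does not matter. By
Proposition~\ref{shift}~(iii),
\begin{equation}\label{positive}
u_{i,r}\in K_0^+,\qquad p_{i,r}\in\PP_0 .
\end{equation}
Finally, (F3) with $k=1$ and Proposition~\ref{shift}~(ii) give respectively
\begin{equation}\label{up}
u_{i,r}u_{i,r+2}=p_{i,r}+\prod_{j\sim i}u_{j,r+1}\quad(r\le1),\qquad
p_{i,r}p_{i,r+2}=\prod_{j\sim i}p_{j,r+1}\quad(r\le-1).
\end{equation}

\section{Proof of the theorem}\label{s-proof}

\subsection{}
By (F3), in the polynomial ring $R_1$ we have
\[
[V_{i,2-\xi_i}][V_{i,3\xi_i}]=[F_i]+\prod_{j\sim i}[V_{j,2-\xi_j}].
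\]
Thus the $2|I|$ classes $[V_{i,2-\xi_i}]$ and $[F_i]$ generate the field of
fractions of $R_1$, and so they are algebraically independent. We identify this
field with the ambient field of $\A$ by setting $x_i=[V_{i,2-\xi_i}]$ and
$f_i=[F_i]$. Then $x_i^*=[V_{i,3\xi_i}]$ by (\ref{exchange}). Hence
\[
R_1=\Z[x_i,x_i^*\mid i\in I]\subset\A,
\]
and $\PP_0$ is the group of Laurent monomials in the $f_i$. The isomorphism $\iota$
will be the identity.

\subsection{}
We first check that the $u_{i,r}$ are the cluster variables up to frozen factors.
This only involves the combinatorics of the bipartite belt \cite[\S8]{FZ4}, which
we now recall.

The belt is a sequence of seeds $\Sigma_s$ $(s\in\Z)$. The non-frozen variables of
$\Sigma_s$ are denoted by $x_{i,r}$, with $(i,r)\in\hI$ and $r\in\{s,s+1\}$. The
seed $\Sigma_1$ is the initial one, so that $x_{i,2-\xi_i}=x_i$. The principal part
of the quiver of $\Sigma_s$ is the Dynkin diagram, oriented so that the vertices
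carrying a variable $x_{i,s+1}$ are sources. Mutating at all these vertices
replaces $x_{i,s+1}$ by $x_{i,s-1}$ and yields $\Sigma_{s-1}$. The belt is periodic
and contains every cluster variable \cite[Th.~8.8, Prop.~11.1]{FZ4}. So every
non-frozen cluster variable is some $x_{i,r}$ with $r\le2$.

\begin{lemma}\label{belt}
For $(i,r)\in\hI$ with $r\le2$ we have $x_{i,r}\in\PP_0\,u_{i,r}$.
\end{lemma}

\begin{proof}
In any seed put $\hy_k=\prod_it_i^{b_{ik}}$. By \cite[Prop.~3.9]{FZ4}, the mutation
at $k$ inverts $\hy_k$, and for $i\ne k$ it multiplies $\hy_i$ by
$\hy_k^{\,\max(b_{ki},0)}(1+\hy_k)^{-b_{ki}}$. Let $\hy_{i,r}$ be the element
$\hy_i$ of $\Sigma_{r+1}$; then the element $\hy_i$ of $\Sigma_r$ is
$\hy_{i,r}^{-1}$. The exchange relation at the source $i$ of $\Sigma_{r+1}$, and
the passage from $\Sigma_{r+2}$ to $\Sigma_{r+1}$, give
\[
x_{i,r}x_{i,r+2}\in\PP_0\,(1+\hy_{i,r}),\qquad
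\hy_{i,r}\,\hy_{i,r+2}=\prod_{j\sim i}(1+\hy_{j,r+1}).
\]
On the other hand, put $y_{i,r}=p_{i,r}^{-1}\prod_{j\sim i}u_{j,r+1}$ for $r\le1$.
By (\ref{up}), we have $u_{i,r}u_{i,r+2}=p_{i,r}(1+y_{i,r})$, and for $r\le-1$
\[
y_{i,r}\,y_{i,r+2}=\prod_{j\sim i}\frac{u_{j,r+1}u_{j,r+3}}{p_{j,r+1}}
=\prod_{j\sim i}(1+y_{j,r+1}).
\]
For $r=\xi_i$, both $\hy_{i,r}$ and $y_{i,r}$ are equal to
$f_i^{-1}\prod_{j\sim i}x_j$. Hence $\hy_{i,r}=y_{i,r}$ for all $r\le1$, and
therefore $x_{i,r}x_{i,r+2}\in\PP_0\,u_{i,r}u_{i,r+2}$. Since $x_{i,r}=u_{i,r}$ for
$r\in\{1,2\}$, the lemma follows by descending induction on $r$.
\end{proof}

\subsection{}
We can now apply the criterion of Section~\ref{s-cluster}.

\begin{proposition}\label{simple}
We have $\A=R_1$, and every cluster monomial is the class of a simple object
of~$\CC_1$.
\end{proposition}

\begin{proof}
Let $x$ be a cluster variable. By Lemma~\ref{belt} and (\ref{positive}), there is
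$k\in\N^I$ such that $f^kx$ is the class of an object of $\CC_1$. By the Laurent
phenomenon, the product of $x$ by a suitable monomial in the $x_j$ also lies in
$R_1$. In the polynomial ring $R_1$, the prime elements $x_j$ divide none of the
$f_i=x_ix_i^*-\prod_{j\sim i}x_j$. Hence $x\in R_1$, and $\A=R_1$.

By Proposition~\ref{frozen}, multiplication by $f^k$ maps the basis of simple
classes injectively into itself. So $x$, like $f^kx$, has nonnegative coordinates
in this basis. In other words $x$ is the class of an object. Taking tensor
products, we see that every cluster monomial is the class of an object.

The cluster $\bz$ of $\Sigma_2$ consists of the classes $[V_{i,\xi_i+2}]$ and
$[F_i]$. By Proposition~\ref{trunc}~(iv), $\chi_{[0,3]}$ maps them to
$Y_{i,\xi_i+2}$ and $w_i$. These form a basis of the group of monomials supported
in $[0,3]$. After this change of variables, the $\bz$-expansion of $[V]$ is
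therefore $\chi_{[0,3]}(V)$, which has nonnegative coefficients. We conclude by
Proposition~\ref{criterion}.
\end{proof}

\subsection{}
It remains to match the labels.

\begin{lemma}\label{denom}
We have $\bd([L(Y^\gamma w^k)])=\gamma$.
\end{lemma}

\begin{proof}
Define a homomorphism $\theta$ on the group of monomials supported in $[0,3]$ by
$\theta(Y_{i,2-\xi_i})=x_i$ and $\theta(Y_{i,3\xi_i})=f_i/x_i$. Put
\[
v_i=\theta(A_{i,\xi_i+1}^{-1})=f_i^{-1}\prod_{j\sim i}x_j,
\]
and let $\mathcal I$ be the set of polynomials in the $v_i$ with integer
coefficients and no constant term. Since
$x_i^*=\theta(Y_{i,3\xi_i})(1+v_i)$, we have $[M(m)]\in\theta(m)(1+\mathcal I)$
for every dominant $m$. If $m'\prec m$ are both supported in $[0,3]$, then by $(*)$
the quotient $m'/m$ is a product of elements $A_{i,\xi_i+1}^{-1}$. Thus
$\theta(m')\in\theta(m)\,\mathcal I$, and (\ref{triang}) gives
\[
[L(m)]\in\theta(m)(1+\mathcal I).
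\]
A nonconstant monomial in the $v_i$ contains no negative power of an $x_j$. It does
contain a negative power of some $f_i$, so it cannot cancel the term $1$. Hence
$[L(m)]$ and $\theta(m)$ have the same denominator vector. For $m=Y^\gamma w^k$
with $\gamma=\sum_ic_i\alpha_i$, we have $\theta(m)\in\PP_0\prod_ix_i^{-c_i}$.
\end{proof}

\noindent{\em Proof of Theorem~\ref{main} ---}\
Let $\gamma\in Q$. By Proposition~\ref{simple}, $x[\gamma]$ is the class of a
simple object. By Lemma~\ref{denom}, this object is $L(Y^\gamma w^l)$ for some
$l\in\N^I$. So $x[\gamma]=[S(\gamma)]f^l$ by Proposition~\ref{frozen}. As
$x[\gamma]$ has no frozen factor, Lemma~\ref{divisor} forces $l=0$. Applying
Proposition~\ref{frozen} again, we get (\ref{formula}), hence (i).

By (\ref{formula}), the simple classes are exactly the cluster monomials. The
square of a cluster monomial is a cluster monomial, so every simple object is
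real. A simple object is isomorphic to the tensor product of the objects attached
to the factors of its cluster monomial. If it is prime, its class is therefore a
cluster variable. Conversely, if a cluster variable is equal to $[V][V']$, then
Lemma~\ref{divisor} shows that $[V]$ or $[V']$ is $\pm1$, so that $V$ or $V'$ is
trivial. This proves (ii).\hfill$\Box$

\section{Applications}\label{s-appl}

\subsection{}
The following result is \cite[Th.~8.1]{HL1}. There it is a step towards the main
theorem, whereas here it is a consequence.

\begin{corollary}
A tensor product $S_1\otimes\cdots\otimes S_k$ of simple objects of $\CC_1$ is
simple as soon as all the products $S_i\otimes S_j$ $(i<j)$ are simple.
\end{corollary}

\begin{proof}
For $i<j$, the class $[S_i][S_j]$ is a monomial in some cluster $\bt$. By
Lemma~\ref{divisor}, each cluster variable occurring in $[S_i]$ or $[S_j]$ is a
monomial in $\bt$. Being the class of a prime object, it belongs to $\bt$. So any
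two of the cluster variables occurring in $[S_1],\ldots,[S_k]$ lie in a common
cluster. By \S\ref{defA} they all do, and $[S_1]\cdots[S_k]$ is a cluster monomial.
\end{proof}

\begin{remark}
{\rm
Proposition~\ref{criterion} is not restricted to finite type. On the other hand,
our construction of modules only reaches the cluster variables of the bipartite
belt. For $\CC_1$ these are all the cluster variables, but this fails in general
for $\CC_\ell$, and we make no claim when $\ell>1$.
}
\end{remark}

\end{document}
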